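\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathcal T}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert}
\newcommand{\amc}{\overline{\delta}}
\newcommand{\mmc}{\widetilde{\delta}}
\newcommand{\Pco}{\Phi_{\mathrm{co}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The asymptotic Enflo--Pisier theorem fails]{The Enflo--Pisier theorem
fails for asymptotic uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymptotically uniformly convex space need not admit an equivalent norm
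whose modulus is of power type. Huff's uniform Kadec--Klee renorming problem
has a negative solution, and so does the three-space problem for
asymptotically uniformly convex renorming.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In 1972, P.~Enflo \cite{E} proved that a Banach space can be renormed to be
uniformly convex as soon as the obvious obstruction, arbitrarily high
$\e$-trees in the unit ball, is absent. Pisier \cite{P} added that the new
modulus of convexity can be taken of power type. In 1980, Huff \cite{H}
introduced the uniform Kadec--Klee property and found the corresponding
obstruction: if a space has an equivalent norm with this property, then for
each $\e>0$ finitely many weak $\e$-derivations exhaust its unit ball. Huff's
problem asks for the converse. (The terminology is explained in
Section~\ref{s:dn}. For spaces with separable dual, the uniform Kadec--Klee
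property is the same as asymptotic uniform convexity.)

Knaust, Odell, and Schlumprecht \cite{KOS} proved the converse, with a modulus
of power type, for separable reflexive spaces and for the weak-star topology
of separable duals. Their theorem has been refined and extended in
\cite{GKL,R,LPR,C}; the book \cite{BL} gives a full account. That theory
rests on weak-star compactness and does not reach all asymptotically
uniformly convex spaces. Indeed, answering a question from \cite{JLPS},
Girardi \cite{G} showed that the predual and the dual of the James tree space
are asymptotically uniformly convex, although they fail the
Radon--Nikod\'ym property.

The main result here, Theorem~\ref{t:main}, is that in general the modulus of
asymptotic convexity does not improve under renorming. If $q>1$ and
$\varphi(\e)/\e^q$ is non-decreasing, then $\varphi$ is, up to a change of
scale, the best modulus of some space. The space is a dual and all its duals
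are separable; in particular, it has the Radon--Nikod\'ym property.
Theorem~\ref{t:cons} draws three conclusions.
\begin{itemize}
\item The asymptotic form of Pisier's theorem is false: some asymptotically
uniformly convex space has no equivalent norm with a modulus of power type.
\item The asymptotic form of Enflo's theorem is false: some space satisfies
Huff's condition and has no equivalent uniformly Kadec--Klee norm.
\item The latter space can be an extension of an asymptotically uniformly
convex space by $\ell_2$. Thus asymptotic uniform convexifiability is not a
three-space property, unlike uniform convexifiability \cite{ELP} and
asymptotic uniform smoothability \cite{BrL}.
\end{itemize}

Basset, Lancien, and Proch\'azka \cite[Section~2]{BLP} introduced a
convexified version of Huff's condition and showed that it is necessary for
an asymptotically uniformly convex renorming. Proposition~\ref{p:pos} shows
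that it is also sufficient, in every Banach space. They asked whether the
point of continuity property implies its slice version.
Theorem~\ref{t:slice} shows that it does not.

Baudier \cite{Ba} and OpenAI \cite{O} recently found asymptotically
\textit{midpoint} uniformly convex spaces with no asymptotically uniformly
convex renorming. In those examples the weak derivations already fail to stop
after finitely many steps: the first lacks the point of continuity property,
and the second is reflexive, so \cite{KOS} applies to it.
Theorem~\ref{t:mid} shows that the midpoint modulus does not improve under
renorming either. It also shows that the distortion of the countably
branching diamonds in a Banach space, studied in \cite{B7}, can tend to
infinity arbitrarily slowly.

\section{Definitions and Notation}
\label{s:dn}

All spaces are real. For an infinite-dimensional Banach space $\X$, write
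$B(\X)$ for the closed unit ball, $S(\X)$ for the unit sphere, and
$\mathfrak N(\X)$ for the family of closed subspaces of finite codimension.
For $0<\e\le1$ let
\begin{align*}
\amc_\X(\e)&=\inf_{x\in S(\X)}\ \sup_{\Y\in\mathfrak N(\X)}\
 \inf_{y\in S(\Y)}\ \nm{x+\e y}-1,\\
\mmc_\X(\e)&=\inf_{x\in S(\X)}\ \sup_{\Y\in\mathfrak N(\X)}\
 \inf_{y\in S(\Y)}\ \max_\pm\nm{x\pm\e y}-1 .
\end{align*}
The space is \textit{asymptotically uniformly convex (AUC)} if $\amc_\X>0$ on
$(0,1]$, and \textit{asymptotically midpoint uniformly convex (AMUC)}
\cite{D5} if $\mmc_\X>0$ on $(0,1]$. A modulus is of \textit{power type} $q$
if it dominates a positive multiple of $\e^q$. Both moduli are non-decreasing
and $1$-Lipschitz, they do not decrease on passing to a subspace, and $x$ may
be restricted to a dense subset of the sphere. Also $\amc_\X\le\mmc_\X$, and
$\amc_\X(\e)/\e$ is non-decreasing.

The distance from a weakly null net to any $\Y\in\mathfrak N(\X)$ tends to
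zero. This gives the following standard reformulation.

\begin{fact}
\label{f:net}
Let $0\ne x\in\X$ and let $(y_\iota)$ be a bounded weakly null net with
$\nm{y_\iota}\ge\e\nm x$. Then
\begin{align*}
\liminf\nm{x+y_\iota}&\ge(1+\amc_\X(\e))\nm x,\\
\liminf\max_\pm\nm{x\pm y_\iota}&\ge(1+\mmc_\X(\e))\nm x .
\end{align*}
\end{fact}

The norm is \textit{uniformly Kadec--Klee (UKK)} if, for each $\e>0$, the
weak limits of $\e$-separated sequences in $B(\X)$ have norms bounded away
from one. AUC implies UKK. The converse holds if $\X^*$ is separable. For
then a small value of $\amc_\X(\e)$ is witnessed by a normalized weakly null
sequence, and such a sequence has a $\frac12$-separated subsequence.

For $A\subset\X$, let $\sigma_\e(A)$ consist of those points of $A$ all of
whose relative weak neighborhoods have diameter greater than $\e$. Let
$\gamma_\e(A)$ be the closed convex hull of $\sigma_\e(A)$. Both operations
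are monotone and commute with translations.
\begin{itemize}
\item $\Phi(\X)\le\omega$ means that for each $\e>0$ some finite iterate
$\sigma_\e^n(B(\X))$ is empty.
\item $\Pco(\X)\le\omega$ means the same for $\gamma_\e$. (This index is
called $C(\X)$ in \cite{BLP}.)
\item $\X$ has the \textit{point of continuity property (PCP)} if
$\sigma_\e(A)\ne A$ for each $\e>0$ and each non-empty bounded $A$.
\item $\X$ has the \textit{slice PCP} if, for all such $\e$ and $A$, some
open half-space meets $A$ and misses $\sigma_\e(A)$.
\end{itemize}
Huff derives a set by taking the weak limits of its separated sequences. If
$A$ is weakly closed, then $\sigma_\e(A)$ is weakly closed and contains the
weak limits of all $2\e$-separated sequences in $A$. Hence
$\Phi(\X)\le\omega$ implies Huff's condition. The following implications are
known (see \cite{BLP}).
\[
\begin{array}{ccccccc}
\text{power type AUC}&\to&\text{AUC}&\to&\Pco\le\omega&\to&\Phi\le\omega\\
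&&&&\downarrow&&\downarrow\\
&&&&\text{slice PCP}&\to&\text{PCP}
\end{array}
\]

The \textit{countably branching diamond} $D_k$ can be described as follows.
Its vertices are the pairs $(\mathbf n,h)$ with $\mathbf n\in\N^\N$ and
$h\in[0,1]\cap2^{-k}\Z$. Here $(\mathbf n,h)$ and $(\mathbf n',h)$ are
identified if, for some $l\ge0$, $h\in2^{-l}\Z$ and $\mathbf n,\mathbf n'$
agree in their first $l$ places. An edge of length $2^{-k}$ joins
$(\mathbf n,h)$ to $(\mathbf n,h+2^{-k})$. With the path metrics,
$D_k\subset D_{k+1}$ isometrically; let $D_\infty=\bigcup_kD_k$. Write
$c_\X(D_k)$ for the infimum of the distortions of embeddings of $D_k$
into~$\X$.

\begin{fact}
\label{f:dia}
{\rm\cite{B7}} If $\X$ is AMUC, then $c_\X(D_k)\to\infty$.
\end{fact}

From now on, fix $1<q<\infty$ and let $p$ be the conjugate exponent. The
letters $c\in(0,1]$ and $C\ge1$ denote constants that depend only on $q$ and
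may change from line to line. For a real sequence $a$ put
\[
\nm a_J^p=\sup\Big\{\sum_{j=1}^{k-1}|a(n_j)-a(n_{j+1})|^p+2^p|a(n_k)|^p
 \colon k\ge1,\ n_1<\dots<n_k\Big\}.
\]
Let $V_p=\{a\colon\nm a_J<\infty\}$. Then $J_p=V_p\cap c_0$ is the James space
with exponent $p$.

\begin{fact}
\label{f:james}
{\rm(\cite{J1}; see \cite{N} for general $p$)} Every sequence in $V_p$
converges. The unit vectors form a shrinking basis of $J_p$, and $J_p$ has
codimension one in its bidual.
\end{fact}

Clearly $2\nm a_\infty\le\nm a_J\le C\nm a_p$, and the constant sequence $1$
has norm~$2$. Moreover, for $m\ge0$,
\begin{equation}
\label{eq:J}
\nm{a1_{[1,m]}+b1_{(m,\infty)}}_J^p\le\nm a_J^p+2\nm b_J^p .
\end{equation}
Indeed, at most one term of a defining sum straddles $m$, and it is at most
$2^p|a(n_j)|^p+2^p|b(n_{j+1})|^p$. Renormings of James's space with estimates
of this kind go back to Prus and Lancien; see \cite{N}.

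The building blocks below belong to the family of the James tree space
\cite{J2} and its countably branching version \cite{GM}. They depend on three
parameters:
\[
\beta\in(0,1],\qquad N\in\N\cup\{\infty\},\qquad
M\in\N\ \text{ with }\ M\ge\max\{2,\beta^{-p}\}.
\]
Let $\tr$ be the tree of finite sequences
$t=((n_1,i_1),\dots,(n_k,i_k))$ in $\N\times\{1,\dots,M\}$ of length
$|t|=k\le N$, including $\emptyset$, ordered by extension~$\preceq$. Let
$\tr^\circ=\{t\colon|t|<N\}$. The immediate successors of $t\in\tr^\circ$ are
written $(t,n,i)$. Put $\lambda=1-\frac1{2N}$, so that
$\frac12\le\lambda^{|s|}\le1$ for all $s\in\tr$.

For $f\colon\tr\to\R$ and $t\in\tr^\circ$ define
\begin{align*}
\bar f(t,n)&=\frac1M\sum_{i=1}^Mf(t,n,i),\\
\Delta f(t,n)&=\bar f(t,n)-f(t),\\
a_{t,i}(f)&=\big(f(t,n,i)-\bar f(t,n)\big)_{n\in\N},\\
r_{t,i}(f)&=\sup\big\{\lambda^{|s|}\,|f(s)-\bar f(t,n)|\colon
 n\in\N,\ s\succeq(t,n,i)\big\},\\
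\rho_t(f)^p&=\sum_{i=1}^M\big(r_{t,i}(f)^p+\nm{a_{t,i}(f)}_J^p\big).
\end{align*}
Let $Z$ be the space of all $f$ with $f(\emptyset)=0$ for which
\[
\nm f^p=\sup_A\sum_{t\in A}\rho_t(f)^p
 +\beta^{-p}\sum_{t\in\tr^\circ}\sum_{n\in\N}|\Delta f(t,n)|^p
\]
is finite. The supremum is over all \textit{antichains} $A\subset\tr^\circ$,
that is, sets of pairwise incomparable nodes.

If $s\succeq(\emptyset,n,i)$, then
$|f(s)|\le2r_{\emptyset,i}(f)+|\Delta f(\emptyset,n)|\le3\nm f$. So the
evaluations $x_t\colon f\mapsto f(t)$ satisfy
\[
x_\emptyset=0\qquad\text{and}\qquad\nm{x_t}\le3 .
\]
Let $X=X(\beta,N,M)$ be their closed linear span in $Z^*$. The ball $B(Z)$ is
compact for pointwise convergence. Its image in $B(X^*)$ is therefore
weak-star compact, absolutely convex, and $1$-norming, and so it is all of
$B(X^*)$. Thus $X^*=Z$ isometrically.

Let $H\subset X$ be the closed linear span of the vectors
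\[
d_{t,n}=\frac1M\sum_{i=1}^Mx_{(t,n,i)}-x_t\qquad(t\in\tr^\circ,\ n\in\N).
\]
Put $W=W(\beta,N,M)=X/H$, with quotient map $Q$. Then
$W^*=\{f\in Z\colon\Delta f=0\}$.

For $m\in\N$, let $\tr_m$ be the finite subtree of nodes with
$n_1+\dots+n_k\le m$, and let $\tr_m^\circ=\tr_m\cap\tr^\circ$. For
$t\in\tr_m^\circ$ put $m_t=m-(n_1+\dots+n_k)$. Thus $(t,n,i)\in\tr_m$
exactly when $n\le m_t$. The finitely many \textit{tails}
\[
U_{t,i}=\{s\colon s\succeq(t,n,i)\text{ for some }n>m_t\}
\qquad(t\in\tr_m^\circ,\ 1\le i\le M)
\]
partition $\tr\setminus\tr_m$. The members of $Z$ that are constant on each
tail form a finite-dimensional space $F_m$. Let $\Y_m\in\mathfrak N(X)$ be its
annihilator in $X$. An operator range of finite codimension is closed, so
$Q(\Y_m)\in\mathfrak N(W)$.

\section{Results}
\label{s:res}

The first lemma describes the blocks of finite height. It relies on
Fact~\ref{f:james}.

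\begin{lemma}
\label{l:dual}
If $N<\infty$, then $X$ is isometric to a dual space, and its duals of all
orders are separable.
\end{lemma}

\begin{proof}
Consider the map
\[
\Theta f=\big(\Delta f(t,\cdot),a_{t,1}(f),\dots,a_{t,M-1}(f)\big)_{t\in\tr^\circ}
\]
from $Z$ to $\big(\sum_t\ell_p\oplus V_p^{M-1}\big)_{\ell_p}$. It is bounded
because $\tr^\circ$ is a union of $N$ antichains. Since $\sum_ia_{t,i}(f)=0$,
each element of the target space comes from exactly one function $f$ with
$f(\emptyset)=0$. For this $f$ put
$b_t=\nm{\Delta f(t,\cdot)}_\infty+\max_i\nm{a_{t,i}(f)}_\infty$. Then
$r_{t,i}(f)\le N\sup\{b_s\colon t\preceq s\in\tr^\circ\}$. So, for each
antichain $A$,
\[
\sum_{t\in A}\sum_ir_{t,i}(f)^p\le MN^p\sum_{s\in\tr^\circ}b_s^p .
\]
Hence $\Theta$ is a surjective isomorphism.

Let $Z_0$ be the preimage of $\big(\sum_t\ell_p\oplus J_p^{M-1}\big)_{\ell_p}$.
By Fact~\ref{f:james}, all duals of $Z_0$ are separable, and the coordinate
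functionals span a dense subspace of $Z_0^*$. These functionals are finite
combinations of evaluations. It therefore suffices to check that the
restriction map $X\to Z_0^*$ is isometric.

Let $\pi_m(s)$ be the longest initial segment of $s$ in $\tr_m$, and let
$f\in Z$. Passing from $f$ to $f\circ\pi_m$ truncates $\Delta f(t,\cdot)$ and
$a_{t,i}(f)$ to $[1,m_t]$ when $t\in\tr_m^\circ$, and annihilates them
otherwise. It does not increase $r_{t,i}$, since
$\lambda^{|s|}\le\lambda^{|\pi_m(s)|}$. So $f\circ\pi_m\in Z_0$ and, by
\eqref{eq:J}, $\nm{f\circ\pi_m}\le\nm f$. As $f\circ\pi_m\to f$ pointwise,
$Z_0$ is $1$-norming for $X$.
\end{proof}

All lower bounds for moduli come from the next lemma, which grafts the tails
of a function $g$ onto a function $f$. Each tail is shifted towards values
that $f$ has already taken, where it costs little. The $M$ shifts at a node
must then be corrected so as to have mean zero. The correction is smaller
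than $g$ by a factor $M^{-1/p}$.

\begin{lemma}
\label{l:glue}
Let $f,g\in Z$ and $m\in\N$. Let $\eta=\beta$; if $\Delta g=0$, one may
instead take $\eta=M^{-1/p}$. There is $u\in Z$ with
\[
u=f\ \text{ on }\tr_m,\qquad u-g\in F_m,\qquad
|\Delta u|\le\max\{|\Delta f|,|\Delta g|\},
\]
such that, for each $\theta\in(0,1)$,
\[
\nm u^p\le\Lambda\nm f^p+C\,(1+\theta^{1-p}\eta^p)\nm g^p,
\qquad\Lambda=\max\{1,\lambda^p(1-\theta)^{1-p}\}.
\]
\end{lemma}

\begin{proof}
\textit{The shifts.} Fix $t=((n_1,i_1),\dots,(n_k,i_k))\in\tr_m^\circ$ and
$i\le M$. Put $\ell_{t,i}=2r_{t,i}(g)$, so that
\begin{equation}
\label{eq:ell}
|g(s)-\bar g(t,n)|\le\ell_{t,i}\qquad\text{whenever }s\succeq(t,n,i).
\end{equation}
Let $t_j$ be the initial segment of $t$ of length $j$, and put
$\mu_j=\bar f(t_j,n_{j+1})$ for $0\le j<k$. If
$|\mu_j-f(t)|>2\ell_{t,i}$ for some $j$, let $j^*$ be the largest such $j$,
and let $z_{t,i}=\pm\ell_{t,i}$ have the sign of $\mu_{j^*}-f(t)$. Otherwise
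let $z_{t,i}=\ell_{t,i}$. Let $I_{t,i}$ be the closed interval with endpoints
$f(t)$ and $f(t)+2z_{t,i}$. Then
\begin{equation}
\label{eq:int}
\lambda^k|\xi-\mu_j|\le\max\{r_{t_j,i_{j+1}}(f),\,4\ell_{t,i}\}
\qquad(\xi\in I_{t,i},\ 0\le j<k).
\end{equation}
This is clear if $|\mu_j-f(t)|\le2\ell_{t,i}$. If not, then $j\le j^*$ and
$\xi$ lies between $f(t)$ and $\mu_{j^*}$, so it suffices to check these two
values of $\xi$. For $f(t)$, use the definition of $r_{t_j,i_{j+1}}(f)$. For
$\mu_{j^*}$ there is nothing to prove if $j=j^*$. If $j<j^*$, then
$\mu_{j^*}$ is an average of values of $f$ at nodes that extend $t_{j+1}$ and
have length at most $k$, and the same definition applies.

Put
\[
\bar z_t=\frac1M\sum_iz_{t,i}\qquad\text{and}\qquad
e_t=|\bar z_t|+\sup_n|\Delta g(t,n)| .
\]
By H\"older's inequality,
\begin{equation}
\label{eq:mean}
M|\bar z_t|^p\le\sum_i\ell_{t,i}^p\le2^p\rho_t(g)^p .
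\end{equation}

\textit{The function $u$.} Let $u=f$ on $\tr_m$ and
\[
u(s)=f(t)+g(s)-g(t)+z_{t,i}-\bar z_t\qquad(s\in U_{t,i}).
\]
Then $u-g$ is constant on each tail. If $s\succeq(t,n,i)$ with $n>m_t$, then
\[
u(s)=\big[f(t)+z_{t,i}+g(s)-\bar g(t,n)\big]+\Delta g(t,n)-\bar z_t .
\]
The bracket lies in $I_{t,i}$ by \eqref{eq:ell}. Hence
\begin{equation}
\label{eq:near}
\dist(u(s),I_{t,i})\le e_t\qquad(s\in U_{t,i}).
\end{equation}

If $t\in\tr_m^\circ$ and $n\le m_t$, then $\Delta u(t,n)=\Delta f(t,n)$. In
all other cases $\Delta u(t,n)=\Delta g(t,n)$, because
$\sum_i(z_{t,i}-\bar z_t)=0$. If $t\notin\tr_m$, then $\rho_t(u)=\rho_t(g)$.
It remains to estimate $\rho_t(u)$ for $t\in\tr_m^\circ$.

\textit{The estimate at one node.} Fix $t\in\tr_m^\circ$ and $i\le M$. The
sequence $a_{t,i}(u)$ agrees with $a_{t,i}(f)$ up to $m_t$ and with
$a_{t,i}(g)+z_{t,i}-\bar z_t$ afterwards. By \eqref{eq:J},
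\begin{equation}
\label{eq:v}
\nm{a_{t,i}(u)}_J^p\le\nm{a_{t,i}(f)}_J^p
 +C\big(\nm{a_{t,i}(g)}_J^p+\ell_{t,i}^p+|\bar z_t|^p\big).
\end{equation}
Let $G_{t,i}$ and $E_{t,i}$ be the maxima of $\rho_{t'}(g)$ and of $e_{t'}$,
respectively, over those $t'\in\tr_m^\circ$ with $t'\succeq(t,n,i)$ for some
$n$. Both are zero if there is no such $t'$. Let $s\succeq(t,n,i)$. There are
three cases for the quantity $\lambda^{|s|}|u(s)-\bar u(t,n)|$.
\begin{itemize}
\item If $n>m_t$, then
$u(s)-\bar u(t,n)=g(s)-\bar g(t,n)+z_{t,i}-\bar z_t$. So the quantity is at
most $2\ell_{t,i}+|\bar z_t|$.
\item If $n\le m_t$ and $s\in\tr_m$, then it is at most $r_{t,i}(f)$.
\item If $n\le m_t$ and $s\notin\tr_m$, then $\bar u(t,n)=\bar f(t,n)$, and
$s$ lies in a tail $U_{t',i'}$ with $t'\succeq(t,n,i)$. Apply \eqref{eq:int}
and \eqref{eq:near} to that tail, with $j=|t|$. Since $|s|>|t'|$, the
quantity is at most $\max\{\lambda r_{t,i}(f),8G_{t,i}\}+E_{t,i}$.
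\end{itemize}
By convexity,
$(\lambda r+E)^p\le\lambda^p(1-\theta)^{1-p}r^p+\theta^{1-p}E^p$ for
$r,E\ge0$. Thus
\begin{equation}
\label{eq:r}
r_{t,i}(u)^p\le\Lambda\,r_{t,i}(f)^p
 +C\big(\theta^{1-p}E_{t,i}^p+G_{t,i}^p+\ell_{t,i}^p+|\bar z_t|^p\big).
\end{equation}

\textit{Summation.} Let $A$ be an antichain and $A'=A\cap\tr_m$. For each
$t\in A'$ and $i\le M$, choose a node $t'$ at which $G_{t,i}$ is attained, if
there is one. Nodes chosen for different pairs $(t,i)$ are incomparable. The
same applies to $E_{t,i}$. Hence, using \eqref{eq:mean} and
$M^{-1}\le\eta^p$,
\begin{align*}
\sum_{t\in A'}\sum_iG_{t,i}^p&\le\nm g^p,\\
\sum_{t\in A'}\sum_iE_{t,i}^p&\le C\big(M^{-1}\nm g^p+\nm{\Delta g}_p^p\big)
 \le C\eta^p\nm g^p .
\end{align*}
Now sum \eqref{eq:v} and \eqref{eq:r}, use \eqref{eq:mean} again, and add the
terms from $A\setminus A'$. This gives
\[
\sum_{t\in A}\rho_t(u)^p\le\Lambda\sum_{t\in A}\rho_t(f)^p
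 +C(1+\theta^{1-p}\eta^p)\nm g^p .
\]
Together with $\nm{\Delta u}_p^p\le\nm{\Delta f}_p^p+\nm{\Delta g}_p^p$, this
proves the norm estimate. In particular $u\in Z$, and so $u-g\in F_m$.
\end{proof}

Two choices of $\theta$ give two inequalities in $X$. The first does not
depend on the height $N$, but it is useless for perturbations smaller than
$\beta$. The second applies at all scales.

\begin{lemma}
\label{l:low}
Let $x$ be in the linear span of $\{x_t\colon t\in\tr_m\}$ and let
$y\in\Y_m$. Then
\begin{equation}
\label{eq:big}
\nm{x+y}^q\ge(1-\beta^q)\nm x^q+c\nm y^q
\end{equation}
and, if $N<\infty$,
\begin{equation}
\label{eq:small}
\nm{x+y}^q\ge\nm x^q+c\min\Big\{1,\frac1{N\beta^q}\Big\}\nm y^q .
\end{equation}
Both inequalities hold for $Qx$ and $Qy$ in $W$, with $M^{-1/p}$ in place
of~$\beta$.
\end{lemma}

\begin{proof}
For $f,g\in Z$, the function $u$ of Lemma~\ref{l:glue} satisfies
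$\langle u,x+y\rangle=\langle f,x\rangle+\langle g,y\rangle$. So, with
$K=C(1+\theta^{1-p}\eta^p)$,
\[
\langle f,x\rangle+\langle g,y\rangle
 \le\nm{x+y}\big(\Lambda\nm f^p+K\nm g^p\big)^{1/p}.
\]
Optimize over $f$ and $g$. Since $(p-1)(q-1)=1$, this gives
\[
\nm{x+y}^q\ge\Lambda^{1-q}\nm x^q+K^{1-q}\nm y^q,
\qquad K^{1-q}\ge c\min\{1,\theta\eta^{-q}\}.
\]
Always $\Lambda^{1-q}\ge1-\theta$, and $\Lambda=1$ when $\theta=1/(2N)$. Take
$\theta=\eta^q/2$ for \eqref{eq:big} and $\theta=1/(2N)$ for
\eqref{eq:small}. If $f,g\in W^*$, then $u\in W^*$. So the same argument
works in $W$ with $\eta=M^{-1/p}$.
\end{proof}

The next lemma identifies $H$. Its proof borrows the heavy-path device of
Sleator and Tarjan \cite{ST}.

\begin{lemma}
\label{l:H}
For each finitely supported family of scalars $b=(b_{t,n})$,
\[
c\beta\nm b_q\le\Big\Vert\sum b_{t,n}d_{t,n}\Big\Vert\le\beta\nm b_q .
\]
In particular, $(d_{t,n})_n$ is weakly null for each $t\in\tr^\circ$.
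\end{lemma}

\begin{proof}
Since $\langle f,d_{t,n}\rangle=\Delta f(t,n)$, the upper bound is immediate.
For the lower bound, fix a finitely supported
$v\colon\tr^\circ\times\N\to\R$. It suffices to find $f\in Z$ with
$\Delta f=v$ and $\nm f\le C\beta^{-1}\nm v_p$.

For $t\in\tr$ let
\[
w(t)=\sum_{t\preceq s\in\tr^\circ}\ \sum_n|v(s,n)|^p .
\]
For each $(t,n)$ choose an index $i^*$ that maximizes $w(t,n,i)$. Define $f$
by $f(\emptyset)=0$ and
\[
f(t,n,i^*)=f(t),\qquad f(t,n,i)=f(t)+\tfrac M{M-1}v(t,n)\quad(i\ne i^*).
\]
Then $\Delta f=v$ and $\sum_i|a_{t,i}(f)(n)|^p\le2|v(t,n)|^p$.

A step from $t$ to a successor changes $f$ by at most $2w(t)^{1/p}$. It never
increases $w$, and it at least halves $w$ whenever it changes $f$. Summing a
geometric series gives $|f(s)-f(t)|\le Cw(t)^{1/p}$ for $s\succeq t$. Hence
\[
\rho_t(f)^p\le C\sum_{n,i}\big(|a_{t,i}(f)(n)|^p+w(t,n,i)\big)\le Cw(t).
\]
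Finally, $\sum_{t\in A}w(t)\le\nm v_p^p$ for each antichain $A$.
\end{proof}

The obstruction to renorming is that one can pass from $x_t$ to the next
level by a weakly null step followed by a convex splitting, and can do so $N$
times within a bounded set. Call a norm $|\cdot|$ \textit{$R$-equivalent} if
$\nm\cdot\le|\cdot|\le R\nm\cdot$.

\begin{lemma}
\label{l:up}
If $N<\infty$, then each $R$-equivalent norm on $X$ satisfies
\[
\amc_{|\cdot|}(c\beta/R)\le\frac1{2N}.
\]
\end{lemma}

\begin{proof}
Fix $z\in X$ with $|z|=6R$. Then $3R\le|z+x_t|\le9R$ for all $t$. Put
$b_k=\sup_{|t|=k}|z+x_t|$ and $\delta=\amc_{|\cdot|}(c\beta/(9R))$, with $c$
from Lemma~\ref{l:H}. If $|t|=k<N$, then $z+x_t+d_{t,n}$ is the average of
the vectors $z+x_{(t,n,i)}$. So Fact~\ref{f:net} and Lemma~\ref{l:H} give
\[
(1+\delta)\,|z+x_t|\le\liminf_n|z+x_t+d_{t,n}|\le b_{k+1}.
\]
Therefore $1+N\delta\le(1+\delta)^N\le b_N/b_0\le\frac32$.
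\end{proof}

The blocks can now be assembled. Call $\varphi\colon(0,1]\to[0,1]$
\textit{admissible} if $\varphi(\e)/\e^q$ is non-decreasing. An admissible
function may vanish near zero.

\begin{theorem}
\label{t:main}
There is $\kappa=\kappa(q)\in(0,1)$ such that for each admissible $\varphi$
there is a Banach space $X_\varphi$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $X_\varphi$ is a dual space, and its duals of all orders are
separable.
\item[\rm(b)] $\amc_{X_\varphi}(\e)\ge\varphi(\kappa\e)$ for $0<\e\le1$.
\item[\rm(c)] Each $R$-equivalent norm on $X_\varphi$ satisfies
$\amc_{|\cdot|}(\kappa\e/R)\le\varphi(\e)$ for $0<\e\le1$.
\item[\rm(d)] $X_\varphi$ has a subspace $H_\varphi$, isomorphic to $\ell_q$,
such that $X_\varphi/H_\varphi$ is AUC with a modulus of power type $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta_L=2^{-L/p}$ and
\[
\Gamma=\{(L,N)\in\N\times\N\colon N\varphi(\beta_L)\le1\}.
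\]
For $(L,N)\in\Gamma$ choose an integer $M_{L,N}\ge\max\{2^L,N^p\}$. Let
\[
X_\varphi=\Big(\sum_{(L,N)\in\Gamma}X(\beta_L,N,M_{L,N})\Big)_{\ell_q}.
\]
Part (a) follows from Lemma~\ref{l:dual}.

For (b), fix $\e$ and let $c$ be the constant of Lemma~\ref{l:low}. Put
$\tau=(c/2)^{1/q}\e$ and $\nu=\varphi(\tau)/\tau^q$; thus $0\le\nu\le1$. In
each summand, vectors $x$ and $y$ as in Lemma~\ref{l:low} satisfy
\begin{equation}
\label{eq:one}
\nm{x+y}^q-\nm x^q\ge\nu\,\big(c\nm y^q-\tau^q\nm x^q\big).
\end{equation}
Indeed, if $\beta_L\ge\tau$, then
$1/(N\beta_L^q)\ge\varphi(\beta_L)/\beta_L^q\ge\nu$, and \eqref{eq:small}
applies. If $\beta_L<\tau$, then the left side of \eqref{eq:one} is
non-negative by \eqref{eq:small} and at least $c\nm y^q-\tau^q\nm x^q$ by
\eqref{eq:big}. Note that \eqref{eq:one} also holds when $x=0$ and $y$ is
arbitrary.

Let $x\in S(X_\varphi)$ have finitely many non-zero components, each a finite
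combination of evaluations. Such $x$ are dense in the sphere. Requiring the
corresponding components of $y$ to lie in $\Y_m$, for a large $m$, defines a
closed subspace of finite codimension. For $y$ in this subspace with
$\nm y=\e$, summing \eqref{eq:one} over $\Gamma$ gives
\[
\nm{x+y}^q\ge1+\nu(c\e^q-\tau^q)=1+\varphi(\tau).
\]
With $\alpha=2^{1/q}-1$, concavity of the $q$th root and admissibility yield
$\amc_{X_\varphi}(\e)\ge\alpha\varphi(\tau)\ge\varphi(\alpha\tau)$. So (b)
holds for small $\kappa$.

For (c), choose $L$ with $\e/2\le\beta_L\le\e$. If $\kappa$ is small enough,
then Lemma~\ref{l:up} gives $\amc_{|\cdot|}(\kappa\e/R)\le1/(2N)$ whenever
$(L,N)\in\Gamma$. If $\varphi(\beta_L)=0$, let $N\to\infty$. Otherwise take
$N=\lfloor1/\varphi(\beta_L)\rfloor$, for which
$1/(2N)\le\varphi(\beta_L)\le\varphi(\e)$.

For (d), let $H_\varphi$ be the $\ell_q$-sum of the subspaces $H$. It is
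isomorphic to $\ell_q$ by Lemma~\ref{l:H}. The quotient is the $\ell_q$-sum
of the spaces $W$. Since $NM_{L,N}^{-q/p}\le1$, Lemma~\ref{l:low} gives
$\nm{Qx+Qy}^q\ge\nm{Qx}^q+c\nm{Qy}^q$ in each of them. Sum as in (b).
\end{proof}

To apply this to Huff's problem, one must know that a single positive value
of the modulus controls all the derivations $\sigma_\e$. Girardi \cite{G}
proved that $\amc_\X(\frac12)>0$ implies the PCP. Lancien's
submultiplicativity argument for the Szlenk index (see \cite{L}) gives more.

\begin{proposition}
\label{p:phi}
If $\amc_\X(\frac12)>0$, then $\Phi(\X)\le\omega$.
\end{proposition}

\begin{proof}
By continuity, $\delta=\amc_\X(\alpha/2)>0$ for some $\alpha\in(0,1)$. Let
$A\subset rB(\X)$ with $r\le1$. Each $x\in\sigma_\alpha(A)$ is the weak limit
of a net in $A$ that stays at distance more than $\alpha/2$ from $x$. By
Fact~\ref{f:net}, $\nm x\le r/(1+\delta)$. So the iterated derived sets of
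$B(\X)$ eventually have diameter at most $\alpha$, and
$\sigma_\alpha^n(B(\X))=\emptyset$ for some $n$.

Now let $A$ be any bounded set and $x\in A\setminus\sigma_\e(A)$. Find a
weakly open $U\ni x$ with $A\cap U\subset x+\e B(\X)$. Then
\[
U\cap\sigma_{\alpha\e}^n(A)=\sigma_{\alpha\e}^n(A\cap U)
 \subset x+\e\,\sigma_\alpha^n(B(\X))=\emptyset .
\]
Thus $\sigma_{\alpha\e}^n(A)\subset\sigma_\e(A)$. By induction,
$\sigma_{\alpha^j}^{n^j}(B(\X))=\emptyset$ for all $j\in\N$.
\end{proof}

\begin{theorem}
\label{t:cons}
Let $\psi\colon(0,1]\to(0,1]$ be non-decreasing and let $0<\e_0\le\frac12$.
There are dual spaces $\X_1$ and $\X_2$, with separable duals of all orders,
as follows.
\begin{enumerate}
\item[\rm(a)] $\X_1$ is AUC, but each equivalent norm on it satisfies
$\amc_{|\cdot|}(\e)=o(\psi(\e))$ as $\e\to0$. For $\psi(\e)=e^{-1/\e}$, no
equivalent norm has a modulus of power type.
\item[\rm(b)] $\amc_{\X_2}(\e_0)>0$ and $\Phi(\X_2)\le\omega$, but $\X_2$ has
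no equivalent AUC norm and no equivalent UKK norm.
\item[\rm(c)] The quotient of $\X_2$ by a subspace isomorphic to $\ell_2$ is
AUC with a modulus of power type $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $q=2$ in Theorem~\ref{t:main}. Let $\X_1=X_\varphi$ with
$\varphi(\e)=\e^2\psi(\e^2)$. This space is AUC. For an $R$-equivalent norm
and small $\e$ one has $\e\le\kappa\sqrt\e/R$, and so
$\amc_{|\cdot|}(\e)\le\varphi(\sqrt\e)=\e\psi(\e)$.

Let $\X_2=X_\varphi$, where $\varphi(\e)=\e^2$ for $\e\ge\kappa\e_0$ and
$\varphi(\e)=0$ otherwise. Then $\amc_{\X_2}(\e_0)>0$, so
Proposition~\ref{p:phi} applies. The modulus of each equivalent norm vanishes
near zero. Since $\X_2^*$ is separable, no such norm is UKK. Part (c) is
Theorem~\ref{t:main}(d).
\end{proof}

By \cite{KOS}, $\X_2$ could not have been reflexive, and neither could $\X_1$
for $\psi(\e)=e^{-1/\e}$. On a tree of infinite height, the convexified
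derivation does not terminate at any ordinal.

\begin{theorem}
\label{t:slice}
There is a separable space $X$ with $\Phi(X)\le\omega$, and hence with the
PCP, that fails the slice PCP.
\end{theorem}

\begin{proof}
Let $X=X(\beta,\infty,M)$, where $\beta^q<c2^{-q}$ with $c$ as in
\eqref{eq:big}. Then $\amc_X(\frac12)>0$, and so $\Phi(X)\le\omega$. Let $A$
be the convex hull of $\{x_t\colon t\in\tr\}$. It is bounded and contains each
$x_t+d_{t,n}$. By Lemma~\ref{l:H}, there is $\e>0$ such that
$x_t\in\sigma_\e(A)$ for all $t$. But each half-space that meets $A$ contains
some $x_t$.
\end{proof}

If $M$ is taken as small as possible, then the obstruction survives in the
quotient $W$, where it becomes a metric one.

\begin{theorem}
\label{t:mid}
\begin{enumerate}
\item[\rm(a)] For each admissible $\varphi$ there is a space $W_\varphi$ that
satisfies {\rm(a)--(c)} of Theorem~\ref{t:main}, with $\mmc_{|\cdot|}$ in
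place of $\amc_{|\cdot|}$ in {\rm(c)}. In particular, an AUC space need not
have an equivalent norm whose midpoint modulus is of power type.
\item[\rm(b)] If $\alpha_k\to\infty$, then there is an AUC space $\X$ with
$c_\X(D_k)\to\infty$ and $c_\X(D_k)\le\alpha_k$ for all large $k$.
\item[\rm(c)] $D_\infty$ has a bi-Lipschitz embedding into a separable space
$\X$ with $\Phi(\X)\le\omega$.
\end{enumerate}
\end{theorem}

The proof needs one more lemma. Passing from martingales to diamonds is a
known technique; see \cite{JS,BLP}. The weakly null sequence used below comes
from an averaging idea of Lin, Lin, and Troyanski, in the form found in
\cite[Section~3]{BLP}.

\begin{lemma}
\label{l:mid}
Let $W=W(\beta_L,N,M)$ with $M=2^L$ and $\beta_L=M^{-1/p}$.
\begin{enumerate}
\item[\rm(a)] If $N<\infty$, then $\mmc_{|\cdot|}(c\beta_L/R)\le1/(2N)$ for
each $R$-equivalent norm on $W$.
\item[\rm(b)] For $N\le\infty$, $D_N$ embeds into the $\ell_q$-sum of $\R$
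and $L$ copies of $W$ with distortion at most $C_L$, a number that depends
only on $L$ and~$q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:mid}]
Write $w_t=Qx_t$. Then $w_t=\frac1M\sum_iw_{(t,n,i)}$ for all $t\in\tr^\circ$
and all $n$. For $s\succeq(t,n,i)$, let $\chi_{t,n}(s)$ be $1$ if $i\le M/2$
and $-1$ if $i>M/2$. Let $\chi_{t,n}$ vanish elsewhere. Then
$\Delta\chi_{t,n}=0$. Also $\rho_s(\chi_{t,n})$ is zero unless $s\preceq t$,
is at most $1$ if $s\prec t$, and is at most $CM^{1/p}$ if $s=t$. So
$\chi_{t,n}\in W^*$ and $\nm{\chi_{t,n}}\le C/\beta_L$.

For (a), fix $t\in\tr^\circ$ and put
\[
y_n=\frac1M\sum_{i\le M/2}\big(w_{(t,n+1,i)}-w_{(t,n,i)}\big).
\]
This sequence is weakly null, since $a_{t,i}(f)$ converges for each
$f\in W^*$. As $\langle\chi_{t,n+1},y_n\rangle=\frac12$, one has
$\nm{y_n}\ge c\beta_L$. Expanding $w_t$ at $n$ and at $n+1$, respectively,
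shows that $w_t+y_n$ and $w_t-y_n$ are averages of vectors $w_s$ with
$|s|=|t|+1$. Now repeat the proof of Lemma~\ref{l:up}, using the second
inequality of Fact~\ref{f:net}.

For (b), identify $\{1,\dots,M\}$ with the binary words of length $L$, in
lexicographic order. Fix $0\le o<L$ and $\mathbf n\in\N^\N$. For non-dyadic
$\tau\in(0,1)$ with binary digits $\tau_1,\tau_2,\dots$ and finite $j\le N$,
let $t_j^o(\mathbf n,\tau)$ be the node with entries
\[
\big(n_{o+aL+1},\ \tau_{o+aL+1}\dots\tau_{o+aL+L}\big),\qquad0\le a<j .
\]
The functions $\tau\mapsto w_{t_j^o(\mathbf n,\tau)}$ form a martingale for
the dyadic algebras of orders $o+jL$. For $h\in[0,1]\cap2^{-l}\Z$ with
$l\le N$, put
\[
\Psi_o(\mathbf n,h)=\int_0^hw_{t_j^o(\mathbf n,\tau)}\,d\tau,
\qquad\text{where }o+jL\ge l .
\]
The integral does not depend on $j$. Taking $j$ least shows that it depends
on $\mathbf n$ only through $n_1,\dots,n_l$. So
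\[
\Psi(\mathbf n,h)=\big(h,\Psi_0(\mathbf n,h),\dots,\Psi_{L-1}(\mathbf n,h)\big)
\]
is well defined on $D_N$. It is $(1+3L)$-Lipschitz on each edge, and hence on
$D_N$.

Let $v=(\mathbf n,h)$ and $v'=(\mathbf n',h')$. If $\mathbf n=\mathbf n'$,
then $d(v,v')=|h-h'|$. Otherwise let $l$ be the first place where $\mathbf n$
and $\mathbf n'$ differ, and put $e=\dist(h,2^{1-l}\Z)$. The paths labelled
$\mathbf n$ and $\mathbf n'$ meet at the heights in $2^{1-l}\Z$, so
\[
d(v,v')\le|h-h'|+2e .
\]
Suppose that $e>0$; then $l\le N$. Write $l-1=o+jL$ with $0\le o<L$. Let $I$
be the dyadic interval of order $l-1$ that contains $h$, and let
$t=t_j^o(\mathbf n,\tau)$ for $\tau\in I$. For $j'>j$, the function
$\tau\mapsto\chi_{t,n_l}(t^o_{j'}(\mathbf n,\tau))$ is a sum of
$\pm1$-valued Haar functions on distinct dyadic intervals of order $l-1$, one
of which is $I$. Thus $\langle\chi_{t,n_l},\Psi_o(v)\rangle=e$. On the other
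hand, $\langle\chi_{t,n_l},\Psi_o(v')\rangle=0$ because $n'_l\ne n_l$. In all
cases, then,
\[
d(v,v')\le(1+C/\beta_L)\nm{\Psi(v)-\Psi(v')}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mid}]
Let $W_\varphi$ be the $\ell_q$-sum of countably many copies of each
$W(\beta_L,N,2^L)$ with $(L,N)\in\Gamma$, where $\Gamma$ is as in the proof
of Theorem~\ref{t:main}. Each subspace $H$ is reflexive, and so weak-star
closed in the dual space $X$. Hence each summand is a dual with separable
duals of all orders. The proof of Theorem~\ref{t:main} now gives (a), with
the last assertion of Lemma~\ref{l:low} for the lower bound and
Lemma~\ref{l:mid}(a) for the upper bound.

For (b), choose integers $1\le k_1<k_2<\cdots$ such that $\alpha_k\ge C_L$
for $k\ge k_L$. Choose a strictly positive admissible $\varphi$ with
$\varphi(\beta_L)\le1/k_{L+1}$ for all $L$, and let $\X=W_\varphi$. Then $\X$
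is AUC, so $c_\X(D_k)\to\infty$ by Fact~\ref{f:dia}. If
$k_L\le k\le k_{L+1}$, then $(L,k)\in\Gamma$, and Lemma~\ref{l:mid}(b) gives
$c_\X(D_k)\le C_L\le\alpha_k$.

For (c), let $\X$ be the $\ell_q$-sum of $L+1$ copies of
$W(\beta_L,\infty,2^L)$. If $L$ is large, then summing \eqref{eq:big} gives
$\amc_\X(\frac12)>0$. Apply Proposition~\ref{p:phi} and
Lemma~\ref{l:mid}(b).
\end{proof}

The last result shows that convex splittings are all that Huff's condition
overlooks. Its proof adapts Lancien's method of summing distances to derived
sets \cite{L}; compare the convex Szlenk index of \cite{GKL}. Slowly growing
balls take the place of compactness.

\begin{proposition}
\label{p:pos}
A Banach space $\X$ has an equivalent AUC norm if and only if
$\Pco(\X)\le\omega$.
\end{proposition}

\begin{proof}
Necessity is in \cite[Section~2]{BLP}. Suppose that $\Pco(\X)\le\omega$ and
write $B=B(\X)$. Fix $\e>0$ and find $n=n(\e)$ with
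$\gamma_\e^n(2B)=\emptyset$. Put
\[
K_j=\gamma_\e^j\big((1+\tfrac jn)B\big),\qquad0\le j\le n .
\]
These sets are convex and symmetric, $K_0=B$, and $K_n=\emptyset$. Since
$\gamma_\e$ is monotone and commutes with translations,
$K_j+\frac1nB\subset\gamma_\e^j\big((1+\frac{j+1}n)B\big)$. Therefore
\begin{equation}
\label{eq:K}
\sigma_\e\big(K_j+\tfrac1nB\big)\subset K_{j+1}\qquad(0\le j<n).
\end{equation}
Let
\[
G_\e(x)=\frac1n\sum_{K_j\ne\emptyset}\dist(x,K_j).
\]
This function is convex, even, and $1$-Lipschitz, and it vanishes at zero.

Let $x\in B$ and let $(y_\iota)$ be a weakly null net with
$\nm{y_\iota}>\e$. Find $j$ with $x\in K_j\setminus K_{j+1}$. By
\eqref{eq:K}, eventually $x+y_\iota\notin K_j+\frac1nB$. The other distances
are weakly lower semicontinuous, and so
\begin{equation}
\label{eq:gain}
\liminf G_\e(x+y_\iota)\ge G_\e(x)+n(\e)^{-2}.
\end{equation}

Put $G=\nm\cdot+\sum_{l\ge1}2^{-l}G_{2^{-l}}$, and let $|\cdot|$ be the norm
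with unit ball $\{G\le1\}$. It is $2$-equivalent. Since $G$ is $2$-Lipschitz,
$G(z)\le1+2(|z|-1)$ whenever $|z|\ge1$. Given $\e\in(0,1]$, choose $l$ with
$2^{-l}<\e/2$. Let $|x|=1$, and for each $\Y\in\mathfrak N(\X)$ pick any
$y_\Y\in\Y$ with $|y_\Y|=\e$. Ordered by reverse inclusion, these vectors
form a weakly null net. By \eqref{eq:gain} and weak lower semicontinuity of
the rest of $G$,
\[
\liminf G(x+y_\Y)\ge1+2^{-l}\,n(2^{-l})^{-2}.
\]
It follows that $\amc_{|\cdot|}(\e)\ge2^{-l-1}\,n(2^{-l})^{-2}>0$.
\end{proof}

\end{document}
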